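\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[cm]{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\oo}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ee}{\epsilon}
\newcommand{\Na}{\nabla}
\newcommand{\pbp}{\sqrt{-1}\partial\bar\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{q}[prop]{Question}

\title{\bf\Large Dimension-free stability of K\"ahler-Ricci flow}
\author{Claude}
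\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\emph{Abstract} We prove that the K\"ahler-Ricci flow on a Fano $n$-fold converges to a K\"ahler-Einstein metric if the first eigenvalue and the Calabi energy of the initial metric satisfy
$\la_1>1+\sqrt{Ca}\,\min\{n+5,\ 12+\log^+(1/Ca)\}$.
The factor $n+5$ is optimal up to an absolute constant. We also give a necessary and sufficient condition of the same type for convergence to a K\"ahler-Ricci soliton.

\section{Introduction}
\subsection{The motivation}

Let $M$ be a Fano manifold of dimension $n$. For a K\"ahler metric $\oo\in2\pi c_1(M)$ of volume $V$ and scalar curvature $R$, let $\la_1(\oo)$ be the first eigenvalue of the complex Laplacian, and let
$$Ca(\oo)=\frac1V\int_M(R-n)^2\,\oo^n$$
be the Calabi energy. A K\"ahler-Einstein metric has $Ca=0$, and it has $\la_1>1$ if there are no non-zero holomorphic vector fields. Chen-Li \cite[Theorem 1.8]{CL} proved that this situation is stable: if
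\begin{equation}\label{eq:CL}
\la_1(\oo)>1+\gamma,\qquad |Rm|(\oo)\le\Lambda,\qquad Ca(\oo)\le\ee(n,\gamma,\Lambda),
\end{equation}
then the K\"ahler-Ricci flow from $\oo$ converges exponentially to a K\"ahler-Einstein metric. They obtained a similar result for pre-stable manifolds with vanishing Futaki invariant \cite[Theorem 1.10]{CL}.

The flow near a given K\"ahler-Einstein metric is now well understood, by Sun-Wang \cite{SW} and more recently \cite{As}. Eigenvalue gaps on vector fields are known to imply convergence when the Futaki invariant vanishes and the gap is uniform over a suitable family of metrics (cf. \cite{PSSW}, \cite{GPS}). The Calabi energy alone cannot decide the matter, since its infimum is zero on every K-semistable Fano manifold \cite{Li2}; see \cite{Hi2}, \cite{LW} for other classes. None of these results says how small the Calabi energy of a single metric has to be.

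\begin{q}\label{q1}
Can the constant $\ee$ in (\ref{eq:CL}) be chosen explicitly, and independently of both $\Lambda$ and $n$?
\end{q}

Under a perturbation of a K\"ahler-Einstein metric, both $\la_1$ and $\sqrt{Ca}$ generally move to first order. So the strongest natural form of this question is the following.

\begin{q}\label{q2}
Is there an absolute constant $C$ such that $\la_1>1+C\sqrt{Ca}$ implies convergence? If not, how does the best constant depend on $n$?
\end{q}

We answer both questions, and then treat holomorphic vector fields and solitons.

\subsection{On the convergence to K\"ahler-Einstein metrics}

Define the continuous increasing function
$$\Phi(\ee)=\sqrt\ee\,\Big(12+\log^+\frac1\ee\Big),\qquad \Phi(0)=0.$$

\begin{theo}\label{main1}
Let $M$ be a Fano manifold of dimension $n$. Suppose that a K\"ahler metric $\oo\in2\pi c_1(M)$ satisfies
\begin{equation}\label{eq:main1}
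\la_1(\oo)>1+\min\Big\{(n+5)\sqrt{Ca(\oo)},\ \Phi(Ca(\oo))\Big\}.
\end{equation}
Then $M$ is K-stable, and the K\"ahler-Ricci flow from $\oo$ converges exponentially to a K\"ahler-Einstein metric. Moreover, the stability threshold of $M$ satisfies
\begin{equation}\label{eq:delta}
\delta(M)\ge1+\frac{\la_1(\oo)-1-(n+5)\sqrt{Ca(\oo)}}{(n+1)^2}
\end{equation}
whenever the numerator is positive.
\end{theo}

\begin{rem}
For $0<\gamma\le1$ one can therefore delete the curvature bound from (\ref{eq:CL}) and take
$$\ee=\Big(\frac{\gamma}{18+3\log(1/\gamma)}\Big)^2$$
in all dimensions. Conversely, every K-stable Fano manifold has a metric satisfying (\ref{eq:main1}), namely its K\"ahler-Einstein metric.
\end{rem}

The next theorem shows that the best constant in Question \ref{q2} has order exactly $n$.

\begin{theo}\label{main2}
There is an absolute constant $c_0>0$ with the following property. For every sufficiently large $n$, there is a Fano manifold $M$ of dimension $n$, with no non-zero holomorphic vector fields and no K\"ahler-Einstein metric, carrying K\"ahler metrics $\oo_s\in2\pi c_1(M)$ such that
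$$\la_1(\oo_s)>1+c_0\,n\sqrt{Ca(\oo_s)},\qquad \lim_{s\to0}Ca(\oo_s)=0.$$
\end{theo}

\begin{rem}
In particular, the factor $12+\log^+(1/\ee)$ in $\Phi$ cannot be replaced by any bounded function. We do not know whether it can be replaced by an unbounded function of slower growth.
\end{rem}

\subsection{On holomorphic vector fields and solitons}\label{sec1.3}

Let $G\subset\mathrm{Aut}(M)$ be a connected reductive algebraic subgroup with Lie algebra $\fg$. Let $\fz\subset\fg$ be the real span of the generators of its central subgroups $\CC^*$. Let $\xi\in\fz$, and let $\oo\in2\pi c_1(M)$ be invariant under $\mathrm{Im}\,\xi$. Write $h$ for the Ricci potential and $\theta_\zeta$ for the potential of a holomorphic vector field $\zeta$, normalized as in Section \ref{sec2}. Set
$$d\nu=\frac{e^{\theta_\xi}\oo^n}{\int_Me^{\theta_\xi}\oo^n},\qquad
\cR=(\Delta+\xi)(h-\theta_\xi),\qquad Ca_\xi(\oo)=\int_M\cR^2\,d\nu .$$
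Thus $Ca_0=Ca$, and $Ca_\xi(\oo)=0$ exactly when $(\oo,\xi)$ is a K\"ahler-Ricci soliton. The modified Futaki invariant of $\zeta$ is $-\int_M\theta_\zeta\,d\nu$. Define
$$\la_G(\oo)=\inf_u\frac{\int_M|\Na u|^2\,d\nu}{\Var_\nu(u)},$$
where $u$ runs over the non-constant real $\mathrm{Im}\,\xi$-invariant functions in $W^{1,2}$ with $\int_Mu\,\theta_\zeta\,d\nu=0$ for all $\zeta\in\fg$.

\begin{theo}\label{main3}
A Fano manifold $M$ admits a K\"ahler-Ricci soliton if and only if there are $G,\xi,\oo$ as above such that the modified Futaki invariant vanishes on $\fg$ and
\begin{equation}\label{eq:main3}
\la_G(\oo)>1+\Phi(Ca_\xi(\oo)).
\end{equation}
In this case the K\"ahler-Ricci flow from $\oo$ converges, modulo automorphisms, to a soliton with vector field $\xi$. If $\xi=0$, it converges exponentially to a K\"ahler-Einstein metric.
\end{theo}

\begin{rem}
For $\xi=0$ no symmetry of $\oo$ is required. In \cite{CL}, pre-stability and curvature bounds are used to produce an eigenvalue gap transverse to the holomorphic vector fields. Theorem \ref{main3} needs such a gap for the initial metric only.
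\end{rem}

The proofs do not estimate the flow for large time. If there is no canonical metric, the Yau-Tian-Donaldson theorem provides a destabilizing divisor $E$ over $M$, and we turn $E$ into a test function for $\la_1$. We start from the initial velocity $f$ of the geodesic ray of $E$. Its distribution does not depend on the metric, as is known from work of Phong-Sturm \cite{PS}, Ross-Witt Nystr\"om \cite{RW} and Hisamoto \cite{Hi1}. We also use Berman's observation \cite{B1} that the K\"ahler-Ricci flow preserves subgeodesics. Both facts are reproved in the form we need. The new step is to combine them into a bound for the Dirichlet energy of the truncations of $f$ (Proposition \ref{prop:key}). This bound refines the inequality behind Donaldson's lower bound for the Calabi energy \cite{Do}. The dimension drops out because the distribution of $f$ is log-concave.

\section{Preliminaries}\label{sec2}

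We write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $|\Na u|^2=g^{i\bar j}u_iu_{\bar j}$. A potential of $\oo\in2\pi c_1(M)$ is a Hermitian metric $e^{-\phi}$ on $K_M^{-1}$ with $\oo=\pbp\phi$. It is also a volume form, and we define $h$ by $e^{-\phi}=e^h\oo^n$. Then $Ric(\oo)-\oo=\pbp h$. The K\"ahler-Ricci flow is
\begin{equation}\label{eq:flow}
\frac{\partial\phi}{\partial t}=-h=\log\frac{\oo^n}{e^{-\phi}} .
\end{equation}
It exists for all time \cite{Cao} and depends smoothly on the initial data.

For a holomorphic vector field $\zeta$, define $\theta_\zeta$ by $L_\zeta e^{-\phi}=-\theta_\zeta e^{-\phi}$. Then $\zeta^i=g^{i\bar j}\partial_{\bar j}\theta_\zeta$. Fix $\xi$ as in Section \ref{sec1.3}; the case $\xi=0$ suffices for Theorem \ref{main1}. We call an object invariant if $\mathrm{Im}\,\xi$ preserves it. If $\oo$ is invariant, then $\theta_\xi$ is real, and on invariant functions $\Delta_\xi=\Delta+\xi$ is the Laplacian of the Dirichlet form $\int|\Na u|^2d\nu$. We have, the second identity holding along (\ref{eq:flow}),
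\begin{equation}\label{eq:nu}
\int_M\xi(u)\,d\nu=-\int_Mu\,\Delta_\xi\theta_\xi\,d\nu,\qquad
\frac{\partial}{\partial t}d\nu=-\Delta_\xi h\,d\nu .
\end{equation}

Let $E$ be a prime divisor on a smooth birational model $\pi:\tilde M\to M$. Put $v=\ord_E$ and $A=1+\ord_E(K_{\tilde M/M})$. Let $H_k=H^0(M,K_M^{-k})$ and $N_k=\dim H_k$. A basis $\sigma_i$ of $H_k$ is called compatible with $v$ if each subspace $\{v\ge a\}$ is spanned by a part of it. The numbers $a_i=v(\sigma_i)$ then lie in $[0,Ck]$. The measures $N_k^{-1}\sum\delta_{a_i/k}$ converge to the distribution of the first coordinate on an Okounkov body \cite{LM}. This is a convex body in $\RR^n$ on which the first coordinate has minimum $0$. Let $S$ be the mean of this distribution. Then $\delta(M)=\inf_EA/S$ \cite{BJ}.

\begin{theo}\label{theo:known}
Let $M$ be a Fano manifold.
\begin{enumerate}
\item (\cite{Fuj}, \cite{Li1}, \cite{BX}) $M$ is K-stable if and only if $A>S$ for every $E$.
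\item (\cite{CDS}, \cite{T2}, \cite{B2}) $M$ is K-stable if and only if it has a K\"ahler-Einstein metric and no non-zero holomorphic vector fields.
\item (Perelman, \cite{TZ2}, \cite{CS}, \cite{TZZZ}, \cite{DeS}) If $M$ has a K\"ahler-Einstein metric, every K\"ahler-Ricci flow in $2\pi c_1(M)$ converges exponentially to one. If $M$ has a K\"ahler-Ricci soliton, every such flow converges to it modulo automorphisms.
\end{enumerate}
\end{theo}

For Theorem \ref{main3} we need the following standard facts (cf. \cite{BHJ}, \cite{HL}). A non-trivial $G$-equivariant special degeneration of $M$, with central fibre $M'$, determines a $G$-invariant valuation $v$. It is a positive multiple of some $\ord_E$, and we scale $A$ accordingly. For divisible $k$, the $G$-module $H^0(M',K_{M'}^{-k})$ is the graded module of $H_k$ with respect to $v$. The generator of the $\CC^*$-action has weight $a-kA$ on the piece of degree $a$.

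Divide by $k$ the weights of this generator and of the elements $\eta\in\fz$. By Okounkov \cite{Ok}, their joint distribution converges to that of affine functions $\ell$ and $\ell_\eta$ on a convex body. Give this body the probability measure proportional to $e^{\ell_\xi}dx$. The modified Futaki invariant of the degeneration is a positive multiple of $-\EE\ell$. After a base change, the degeneration can be twisted by any rational $\eta\in\fz$. This keeps $M'$ and replaces $\ell$ by a positive multiple of $\ell+\ell_\eta$.

\begin{theo}\label{theo:DS}(Datar-Sz\'ekelyhidi \cite{DaS})
Suppose that the modified Futaki invariant vanishes on $\fg$, and that it is positive for every $G$-equivariant special degeneration not induced by a central one-parameter subgroup of $G$. Then $M$ has a K\"ahler-Ricci soliton with vector field $\xi$.
\end{theo}

Finally, affine images of log-concave measures are log-concave by Pr\'ekopa's theorem, and we have the following two estimates.

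\begin{lem}\label{lem:convex}
Let $Y$ be a real random variable with mean $0$ and variance $1$.
\begin{enumerate}
\item (\cite{LV}) If $Y$ is log-concave, then $\mathrm{Prob}(|Y|>t)\le e^{1-t}$ for $t\ge1$.
\item (\cite{KLS}) If $Y$ is an affine function on a convex body in $\RR^n$ with the uniform measure, then $|Y|\le\sqrt{n(n+2)}<n+1$.
\end{enumerate}
\end{lem}

\section{Estimates}

In this section $E$ is a fixed prime divisor over $M$.

\subsection{The function associated with a divisor}

Choose coordinates $z$ on $\tilde M$, centred at a general point of $E$, with $E=\{z_1=0\}$. The Jacobian of $\pi$ is $z_1^{A-1}$ times a unit. Using coordinates on $M$ near the image point, we regard potentials as functions of $z$. Set
$$D(s,r)=\{|z_1|\le re^{-s/2},\ |z_2|\le r,\ \dots,\ |z_n|\le r\}.$$

\begin{defi}
A smooth path $\phi_s$ $(s\ge0)$ of potentials of K\"ahler metrics is admissible if $\phi_s''\ge|\Na\phi_s'|^2_{\phi_s}$ and, for some $r>0$,
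$$\sup_{s\ge0}\ \sup_{D(s,r)}\phi_s<\infty .$$
We denote by $f=f_\oo$ the pointwise supremum of $\phi_0'$ over all admissible paths with $\pbp\phi_0=\oo$.
\end{defi}

The first condition says that $\phi_{w+\bar w}(x)$ is plurisubharmonic in $(x,w)$. The function $f$ is lower semicontinuous, and $f\ge0$ because constant paths are admissible.

Give $H_k$ the norm $\int|\sigma|^2e^{-k\phi}\oo^n$, and let $\sigma_i$ be an orthonormal basis compatible with $v$. Write $d\mu_i=|\sigma_i|^2e^{-k\phi}\oo^n$.

\begin{lem}\label{lem:graph}
The function $f$ is bounded, and it is an $L^2$ limit of initial velocities of admissible paths starting at $\oo$. The measures $\Gamma_k=N_k^{-1}\sum_i\mu_i\otimes\delta_{a_i/k}$ on $M\times\RR$ converge weakly to the image of $\oo^n/V$ under $x\mapsto(x,f(x))$.
\end{lem}

\begin{proof}
The Bergman function $\rho_k=VN_k^{-1}\sum|\sigma_i|^2e^{-k\phi}$ tends to $1$ in $C^\infty$ \cite{Ze}. So any subsequential limit $\Gamma$ has marginal $\oo^n/V$ on $M$. We first show that $a\ge f(x)$ for $\Gamma$-almost every $(x,a)$.

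Let $\phi_s$ be admissible with $\phi_0=\phi$. Let $0<\tau'<\tau$, and suppose $U=\{\phi_0'>\tau\}$ is not empty. By Kiselman's minimum principle, $\psi=\inf_{s>0}(\phi_s-\tau s)$ is plurisubharmonic. We have $\psi\le\phi$, with equality on $U$ by convexity in $s$. Choosing $s$ with $|z_1|=re^{-s/2}$ gives $\psi\le\tau\log|z_1|^2+C$ near $z=0$. Put $\tilde\psi=(1-\alpha)\psi+\alpha\phi$, where $\alpha>0$ and $(1-\alpha)\tau>\tau'$. If $\sigma\in H_k$ and $|\sigma|^2e^{-k\tilde\psi}$ is integrable, then $v(\sigma)+A>k(1-\alpha)\tau$. Hence $v(\sigma)\ge k\tau'$ when $k$ is large.

Let $0\le\chi\in C_c^\infty(U)$. Since $\pbp\tilde\psi\ge\alpha\oo$ and $\tilde\psi=\phi$ on $U$, H\"ormander's estimate gives $e_i$ with $\bar\partial e_i=\sigma_i\bar\partial\chi$ and
$$\int_M|e_i|^2e^{-k\phi}\oo^n\le\int_M|e_i|^2e^{-k\tilde\psi}\oo^n\le\frac Ck .$$
The section $\chi\sigma_i-e_i$ is holomorphic and has $v\ge k\tau'$. If $a_i<k\tau'$, it is therefore orthogonal to $\sigma_i$, and
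$$\int_M\chi\,d\mu_i=\langle e_i,\sigma_i\rangle\le Ck^{-1/2}.$$
Thus $\Gamma(U\times(-\infty,\tau'))=0$. Countably many such sets cover $\{0\le a<f(x)\}$, which proves the claim. In particular $f$ is bounded almost everywhere, hence everywhere by semicontinuity.

For the opposite inequality, put
$$\psi_s=\frac1k\log\sum_ie^{sa_i}|\sigma_i|^2,\qquad
\phi_s=\phi+\Big(1-\frac1k\Big)(\psi_s-\psi_0).$$
The form $\pbp(\phi-(1-\frac1k)\psi_0)=\frac1k(\oo-(1-\frac1k)\pbp\log\rho_k)$ is positive for large $k$. Also $e^{sa_i}|\sigma_i|^2$ is bounded on $D(s,r)$, uniformly in $s$. So this path is admissible, and its initial velocity $f_k$ satisfies $0\le f_k\le f$. Along the subsequence,
$$\int a\,d\Gamma=\lim\frac1V\int_M\psi_0'\,\rho_k\,\oo^n=\lim\frac1V\int_Mf_k\,\oo^n\le\frac1V\int_Mf\,\oo^n .$$
Hence $a=f(x)$ holds $\Gamma$-almost everywhere, which determines $\Gamma$. It also follows that $f_k\to f$ in $L^1$, and so in $L^2$.
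\end{proof}

From now on $\oo$ and $v$ are invariant. Then the $f_k$ are invariant, and so is $f$ as an element of $L^2$. We can choose the basis so that $L_\xi\sigma_i=kb_i\sigma_i$ with $b_i\in\RR$.

\begin{lem}\label{lem:trace}
For every continuous function $F$ and every holomorphic vector field $\zeta$,
\begin{align}
\int_MF(f)\,d\nu&=\lim_{k\to\infty}\frac{\sum F(a_i/k)e^{b_i}}{\sum e^{b_i}},\label{eq:tr1}\\
\int_MF(f)\,\theta_\zeta\,d\nu&=\lim_{k\to\infty}\frac{\sum F(a_i/k)e^{b_i}\langle L_\zeta\sigma_i,\sigma_i\rangle}{k\sum e^{b_i}}.\label{eq:tr2}
\end{align}
In particular, the distribution of $f_\oo$ under $\nu$ does not depend on $\oo$.
\end{lem}

\begin{proof}
We have $\zeta(|\sigma|^2e^{-k\phi})=(L_\zeta\sigma-k\theta_\zeta\sigma)\bar\sigma e^{-k\phi}$. Integrating by parts, for smooth $u$ we get
$$\int_Mu\,(k^{-1}L_\zeta\sigma_i-\theta_\zeta\sigma_i)\,\bar\sigma_ie^{-k\phi}\oo^n=O(k^{-1}\|u\|_{C^1}).$$
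Taking $u=1$ gives $k^{-1}\langle L_\zeta\sigma_i,\sigma_i\rangle=\int\theta_\zeta\,d\mu_i+O(1/k)$. In particular the $b_i$ are bounded. Taking $\zeta=\xi$ and $u=b_i-\theta_\xi$ gives $\int(b_i-\theta_\xi)^2d\mu_i=O(1/k)$. So $e^{b_i}$ may be replaced by $e^{\theta_\xi}$ under the integrals against $\mu_i$, and both formulas follow from Lemma \ref{lem:graph}.
\end{proof}

\subsection{Admissible paths along the flow}

\begin{lem}\label{lem:flow}
Let $\oo_t$ be the K\"ahler-Ricci flow from $\oo$, and let $u$ solve
\begin{equation}\label{eq:heat}
\frac{\partial u}{\partial t}=\Delta_{\oo_t}u+u-A,\qquad u(0)=f_\oo .
\end{equation}
Then $u(t)\le f_{\oo_t}$ almost everywhere, for each $t>0$.
\end{lem}

\begin{proof}
The solution depends continuously on $u(0)$ in $L^2$. By Lemma \ref{lem:graph}, it suffices to treat $u(0)=\phi_0'$ for an admissible path $\phi_s$. Let $\phi_{s,t}$ solve (\ref{eq:flow}) with initial value $\phi_s$. We claim that for each $t$ the path
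\begin{equation}\label{eq:path}
s\mapsto\phi_{s,t}-(e^t-1)As
\end{equation}
is admissible. Differentiating (\ref{eq:flow}) in $s$ and using the Bochner formula, we find
\begin{align*}
(\partial_t-\Delta-1)\phi'&=0,\\
(\partial_t-\Delta-1)\phi''&=-|\Na\bar\Na\phi'|^2,\\
(\partial_t-\Delta-1)|\Na\phi'|^2&=-|\Na\bar\Na\phi'|^2-|\Na\Na\phi'|^2 .
\end{align*}
By the maximum principle, $\phi''\ge|\Na\phi'|^2$ is preserved.

Next let $z^0\in D(s,r/2)$ and $D=z^0+D(s,r/2)\subset D(s,r)$. Let $m(t)$ be the Lebesgue average of $\phi_{s,t}$ on $D$. Let $\rho$ be the density of $\pi^*\oo_{s,t}^n$ in the coordinates $z$. Then (\ref{eq:flow}) gives
$$\partial_t\phi_{s,t}\le\phi_{s,t}+\log\rho-(A-1)\log|z_1|^2+C .$$
We have $\int_D\rho\le V$, and the volume of $D$ is a constant times $e^{-s}$. By Jensen's inequality, the average of $\log\rho$ on $D$ is at most $s+C$. The same bound holds for the average of $-\log|z_1|^2$. Hence $m'\le m+As+C$ and $m(0)\le C$, with $C$ independent of $s$ and $z^0$. By plurisubharmonicity,
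$$\phi_{s,t}(z^0)\le m(t)\le(e^t-1)As+2Ce^t .$$
This proves the claim. The initial velocity of (\ref{eq:path}) solves the equation in (\ref{eq:heat}), and it is at most $f_{\oo_t}$ by definition.
\end{proof}

\subsection{The Dirichlet energy}

\begin{prop}\label{prop:key}
For every $\tau\in\RR$, the function $w=(\tau-f)_+$ belongs to $W^{1,2}$, and
\begin{equation}\label{eq:key}
\int_M|\Na w|^2\,d\nu\le\int_Mw\,(A-f)\,d\nu-\frac12\int_Mw^2\,\cR\,d\nu .
\end{equation}
\end{prop}

\begin{proof}
The solution $u$ of (\ref{eq:heat}) is invariant, smooth for $t>0$, and continuous in $L^2$ at $t=0$. Put $w_t=(\tau-u(t))_+$ and $I(t)=\frac12\int w_t^2\,d\nu_t$. By Lemmas \ref{lem:flow} and \ref{lem:trace},
$$I(t)\ge\frac12\int_M(\tau-f_{\oo_t})_+^2\,d\nu_t=I(0).$$
So there are $t_j\downarrow0$ with $I'(t_j)\ge0$. Using $\Delta=\Delta_\xi-\xi$ and (\ref{eq:nu}), we compute
\begin{align*}
I'(t)&=-\int_Mw_t(\Delta u+u-A)\,d\nu_t-\frac12\int_Mw_t^2\,\Delta_\xi h\,d\nu_t\\
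&=-\int_M|\Na w_t|^2\,d\nu_t+\int_Mw_t(A-u)\,d\nu_t-\frac12\int_Mw_t^2\,\cR\,d\nu_t .
\end{align*}
As $t_j\to0$, the last two terms converge to the right side of (\ref{eq:key}). Thus $w_{t_j}$ is bounded in $W^{1,2}$ and tends to $w$ in $L^2$. The result follows by lower semicontinuity.
\end{proof}

Inequality (\ref{eq:key}) is homogeneous in $(f,A,\tau)$, so it also holds for positive multiples of $\ord_E$.

\subsection{Truncation of log-concave variables}

\begin{lem}\label{lem:trunc}
Let $Y$ be log-concave with mean $0$ and variance $1$. Let $c\ge1$ and $W=(Y+c)_+$.
\begin{enumerate}
\item $\Var(W^2)^{1/2}\le2c+8$.
\item If $\ee>0$, $c=6+\frac12\log^+(1/\ee)$ and
$$\la\,\Var(W)\le\EE(WY)+(c+4)\sqrt\ee,$$
then $\la\le1+\Phi(\ee)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:convex}, $\EE Y^4\le1+\int_1^\infty4t^3e^{1-t}dt=65$, so $\|Y^2-1\|_2\le8$. The variable $\tilde Y=\max\{Y,-c\}$ has variance at most $1$, and $|\tilde Y^2-1|\le|Y^2-1|$. Since $W^2=c^2+2c\tilde Y+\tilde Y^2$, part (1) follows.

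For (2), we may assume $\la>1$. Put $Z=(-Y-c)_+$, $z=\EE Z$ and $q=e^{1-c}$. Lemma \ref{lem:convex} gives $z\le q$ and $\EE Z^2\le2q$. From $Y+c=W-Z$ and $WZ=0$ we obtain
$$\EE(WY)=\Var(W)+(c+z)z,\qquad \Var(W)=1-\EE Z^2-2cz-z^2 .$$
As $c\ge6$, we have $\Var(W)\ge1-(2c+2+q)q\ge0.9$. Also $q\le e^{-5}\sqrt\ee\le0.007\sqrt\ee$. Therefore
$$\la-1\le\frac{0.007(c+1)+c+4}{0.9}\sqrt\ee\le2c\sqrt\ee=\Phi(\ee).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main1}}

Take $\xi=0$, so that $\cR=R-n$. Let $E$ be any prime divisor over $M$. By (\ref{eq:tr1}), $f$ is distributed as the first coordinate on a convex body in $\RR^n$. It has mean $S$ and standard deviation $\varsigma>0$. The variable $Y=(S-f)/\varsigma$ is log-concave, and $|Y|\le n+1$ by Lemma \ref{lem:convex}.

Apply Proposition \ref{prop:key} with $\tau=S+c\varsigma$ and $c\ge1$. Then $w=\varsigma W$, where $W=(Y+c)_+$. Since $\cR$ has mean zero, the Cauchy-Schwarz inequality and Lemma \ref{lem:trunc}(1) bound the last term of (\ref{eq:key}). With the Poincar\'e inequality we get
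\begin{equation}\label{eq:basic}
\la_1\Var(W)\le\EE(WY)+\frac{A-S}{\varsigma}\,\EE W+(c+4)\sqrt{Ca(\oo)} .
\end{equation}
For $c=n+1$ we have $W=Y+c$, and (\ref{eq:basic}) becomes
\begin{equation}\label{eq:linear}
\la_1-1-(n+5)\sqrt{Ca(\oo)}\le(n+1)\frac{A-S}{\varsigma}.
\end{equation}
The essential infimum of $f$ is $0$, so $S\le(n+1)\varsigma$. If the left side of (\ref{eq:linear}) is positive, it is therefore at most $(n+1)^2(A/S-1)$. This proves (\ref{eq:delta}).

Suppose now that $M$ is not K-stable, and choose $E$ with $A\le S$. Then (\ref{eq:linear}) gives $\la_1\le1+(n+5)\sqrt{Ca(\oo)}$. Also (\ref{eq:basic}) and Lemma \ref{lem:trunc}(2) give $\la_1\le1+\Phi(\ee)$ for every $\ee>Ca(\oo)$. Together these contradict (\ref{eq:main1}). Hence $M$ is K-stable, and the flow converges exponentially by Theorem \ref{theo:known}. \qed

\section{Proof of Theorem \ref{main2}}

We smooth a singular K\"ahler-Einstein variety by a deformation on which a circle of automorphisms acts with a large weight $d$. For a deformation of size $s$, the quantity $\sqrt{Ca}$ will be proportional to $ds^2$, and $\la_1-1$ to $d^2s^2$. This is suggested by the moment map picture near a smooth K\"ahler-Einstein manifold (cf. \cite{Sz}). Since our variety is singular, we give a direct construction. The notation introduced here is local to this section.

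\subsection{The manifolds}

Let $n,m$ be positive integers with
\begin{equation}\label{eq:pell}
2m^2=n(n+1).
\end{equation}
This Pell equation has the solutions $n=8,49,288,\dots$, where $n_{j+1}=6n_j-n_{j-1}+2$. Put
$$d=n+1-m,\qquad a=\frac{m-1}{n-1},\qquad b=\frac da .$$
Then $d/n\to1-1/\sqrt2$ and $b/n\to\sqrt2-1<1/2$. We take $n$ so large that
\begin{equation}\label{eq:large}
d\ge6,\qquad 2b+7<n .
\end{equation}
Constants $C$ and the symbols $O$, $o$ may depend on $n$. The constants $c_1,C_1$ are positive and absolute, and may change from line to line.

Let $x\in\CC^n$, $y=(y_0,y_1)\in\CC^2$ and $F(x)=\sum x_j^d$. The Fermat hypersurface $Z=\{F=0\}\subset\PP^{n-1}$ has $K_Z^{-1}=\mathcal O(m-1)$. It is K\"ahler-Einstein \cite{T1}, \cite{AGP} and has no non-zero holomorphic vector fields. Let $B\subset\PP^{n+1}\times\PP^1$ be the blow-up of $\PP^{n+1}$ along $\{y=0\}$, with hyperplane class $H$ and exceptional divisor $E$. Let $\cS$ be the space of forms of degree $d$ in $y$, with a $U(2)$-invariant Hermitian norm. For $P\in\cS$ set
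$$M_P=\{F(x)=P(y)\}\subset B .$$
By adjunction $-K_{M_P}=mH+(H-E)$, which is ample. The variety $M_0$ is normal, with singular set $\Sigma=\{x=0\}\cong\PP^1$. We write $M_0^\circ=M_0\setminus\Sigma$.

\begin{lem}\label{lem:noKE}
If $P$ has distinct roots, then $M_P$ is a Fano $n$-fold with no non-zero holomorphic vector fields and no K\"ahler-Einstein metric.
\end{lem}

\begin{proof}
$M_P$ is the blow-up of a smooth hypersurface of degree $d\ge3$ along $Z$. Vector fields descend to this hypersurface, so they vanish. The class $-K_{M_P}-uE=(m-u)H+(1+u)(H-E)$ is nef for $0\le u\le m$, and it is not big for $u=m$. Restricting it to $E\cap M_P=Z\times\PP^1$, we see that $S$ is the mean of the density proportional to
\begin{equation}\label{eq:density}
(1+u)(m-u)^{n-2},\qquad 0\le u\le m .
\end{equation}
By (\ref{eq:pell}),
\begin{equation}\label{eq:balance}
\int_0^m(u^2-1)(m-u)^{n-2}\,du=\frac{m^{n-1}}{n-1}\Big(\frac{2m^2}{n(n+1)}-1\Big)=0 .
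\end{equation}
Thus $S=1=A$, and Theorem \ref{theo:known} applies.
\end{proof}

\subsection{The singular K\"ahler-Einstein metric}

We use the ansatz of Calabi and Koiso-Sakane \cite{KS}. Choose a Hermitian metric $\|x\|^2$ on $\mathcal O_{\PP^{n-1}}(-1)$ such that $\oo_x=\pbp\log\|x\|^2$ is K\"ahler and $(m-1)\oo_x|_Z$ is K\"ahler-Einstein. This is possible because K\"ahler metrics in the restriction of a K\"ahler class extend from submanifolds \cite{CGZ}. Put $\oo_y=\pbp\log|y|^2$ and $t=\log(\|x\|^2/|y|^2)$. Define
$$Q(p)=p^{n-2}(m+1-p),\qquad \Theta(p)=\frac1{Q(p)}\int_0^p(m-1-q)Q(q)\,dq .$$
By (\ref{eq:balance}), $\Theta(m)=0$, $\Theta'(m)=-1$ and $\Theta>0$ on $(0,m)$. Also $\Theta=ap+O(p^2)$ at $0$. Let $p(t)\in(0,m)$ solve $p'=\Theta(p)$, and let $\Psi'=p$ with $\Psi(-\infty)=0$. Near $\Sigma$, both $p$ and $\Psi$ are analytic functions of $e^{at}$ with a simple zero. The potential $\phi_B=(m+1)\log|y|^2+\Psi(t)$ has curvature
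$$\oo_B=p\,\oo_x+(m+1-p)\,\oo_y+\Theta(p)\sqrt{-1}\partial t\wedge\bar\partial t .$$
By the conditions at $p=m$, it extends across $E$ to a $U(2)$-invariant K\"ahler metric on $B\setminus\Sigma$. Since $\log(Q\Theta)=(m-1)t-\Psi+\mathrm{const}$, its restriction $\oo_0$ to $M_0^\circ$ satisfies
$$Ric(\oo_0)=(m-1)\oo_x+2\oo_y-\pbp\log(Q\Theta)=\oo_0 .$$
The Poincar\'e residue of $F-P$ turns $e^{-\phi_B}$ into a volume form on $M_P\setminus\Sigma$. For $P=0$ the Ricci potential is pluriharmonic, hence constant by normality, and we normalize it to be $0$.

All integrals below use the volume form divided by $V$. On $M_0^\circ$, the function $m-p$ has the density (\ref{eq:density}), and $[y]\in\PP^1$ is uniform and independent of it. A Hermitian $2\times2$ matrix $\zeta$, acting on $y$, gives a vector field with real potential
$$\theta_\zeta=(m+1-p)\frac{\langle\zeta y,y\rangle}{|y|^2}-\mathrm{tr}\,\zeta .$$
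Let $\cH$ be the four-dimensional space of these functions. As $n\to\infty$, the normalized density (\ref{eq:density}) converges with all moments to a multiple of $(1+u)e^{-\sqrt2u}$. Hence
\begin{equation}\label{eq:norms}
c_1|\zeta|\le\|\theta_\zeta\|_{L^2}\le\|\theta_\zeta\|_{L^4}\le C_1|\zeta| .
\end{equation}

Put $\varrho=\sqrt p$. Then $\varrho^{-\beta}\in L^2$ for $\beta<n-1$. Near $\Sigma$ we use the charts
\begin{equation}\label{eq:charts}
y_0=1,\qquad x=\la\tilde x,\qquad y_1=\la^a\tilde y,\qquad \tfrac12<|\tilde x|<2,\quad|\tilde y|<1,
\end{equation}
for small $\la>0$, and their images under $U(2)$. In them $\varrho$ is comparable to $\la^a$, and $\la^{-2a}\oo_B$ is uniformly equivalent to the Euclidean metric, with all derivatives bounded. We write $u=O(\varrho^{-\beta})$ if $\varrho^{\beta+j}|\Na^ju|$ is bounded for each $j\ge0$.

\begin{lem}\label{lem:linear}
The Laplacian of $M_0^\circ$ with form domain $W^{1,2}$ has discrete spectrum. Its first non-zero eigenvalue is $1$, with eigenspace $\cH$. If $g=O(\varrho^{-\beta})$ with $2<\beta<n-1$ and $g\perp\cH$, then the solution $u\perp\cH$ of $(\Delta+1)u=g$ is $O(\varrho^{2-\beta})$.
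\end{lem}

\begin{proof}
We have $\Delta p=m-1-p$ and $|\Na p|^2=\Theta\le Cp$. Since $\varrho^{-1}\in L^2$, truncation and cut-off show that $C_c^\infty$ is dense in $W^{1,2}$. For small $\delta$ and $u$ supported in $\{p\le2\delta\}$, integrating $u^2\Delta p$ by parts gives $\int u^2\le C\delta\int|\Na u|^2$. In particular, for each $\la$ the weak maximum principle holds for $\Delta+\la$ near $\Sigma$. For general $u$, a cut-off gives
\begin{equation}\label{eq:hardy}
\int_{p<\delta}u^2\le C\delta\int|\Na u|^2+C\int_{\delta<p<2\delta}u^2 .
\end{equation}
So a bounded sequence in $W^{1,2}$ which converges in $L^2_{loc}$ loses no mass at $\Sigma$, and the spectrum is discrete.

Next,
$$\Delta p^{-\gamma}=-\gamma p^{-\gamma-1}\big(a(n-2-\gamma)+O(p)\big).$$
Thus large multiples of $\varrho^{2-\beta}\in W^{1,2}$ are barriers near $\Sigma$. With Schauder estimates in the charts (\ref{eq:charts}), this proves the last assertion.

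In the same way every eigenfunction is $O(\varrho^{-1})$. As $n$ is large, this justifies the integration by parts in the Bochner formula $\int|\Na\Na u|^2=\la(\la-1)\int u^2$. So non-zero eigenvalues are at least $1$, with equality exactly for potentials of holomorphic vector fields. Such a field extends to $M_0$ by normality. It descends to a linear vector field on the cone $\{F=0\}\subset\PP^{n+1}$ which preserves $\Sigma$ and $Z$. Since $Z$ has no vector fields, it lies in $\mathfrak{gl}_2$.
\end{proof}

\subsection{The perturbation argument}

\textbf{STEP 1}. We solve the K\"ahler-Einstein equation to second order in $P$, modulo $\cH$. Put $\tau=|P|\varrho^{-b}$, which is comparable to $|P||y|^d/|x|^d$ near $\Sigma$. Put $r=|P|^{1/b}$. For small $\tau_0$, we embed the region $\{\tau<\tau_0\}$ of $M_0^\circ$ into $M_P$ by
$$(x,y)\mapsto\big(x+z\,\overline{\Na F(x)},\,y\big),$$
where $z$ is the small solution of $F(x+z\overline{\Na F(x)})=P(y)$. We call the image the outer region. Its complement lies in $\{\varrho\le Cr\}$. The identification commutes with the action $(y,P)\mapsto(gy,P\circ g^{-1})$ of $GL_2$.

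In the charts (\ref{eq:charts}), the complex structure, the rescaled metric and the Ricci potential of $M_P$ are smooth functions of the parameter $\la^{-d}P$, with uniform bounds. This parameter has size comparable to $\tau$. From now on the symbol $O$ also includes bounds for the derivatives $|P|\partial_P$. Taylor's formula gives $h=h_1+O(\tau^2)$, where $h_1=O(\tau)$ is real linear in $P$.

The centre of $U(2)$ acts trivially on $\cH$ and with weight $-d$ on $\cS$. Hence $h_1\perp\cH$. By Lemma \ref{lem:linear}, we can solve $(\Delta+1)\phi_1=h_1$ with $\phi_1=O(\varrho^2\tau)$ linear in $P$. The linearization of $\phi\mapsto h$ is $-(\Delta+1)$. So $\phi_B+\phi_1$ has Ricci potential $h_2+O(\tau^3)$, with $h_2=O(\tau^2)$ quadratic in $P$. Let $\mu(P)$ be the orthogonal projection of $h_2$ to $\cH$. Since $2b<n-1$, we can solve $(\Delta+1)\phi_2=h_2-\mu(P)$ with $\phi_2=O(\varrho^2\tau^2)$. After decreasing $\tau_0$, the potentials $\phi_P=\phi_B+\phi_1+\phi_2$ define a $U(2)$-equivariant family of K\"ahler metrics on the outer regions, with
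\begin{equation}\label{eq:hP}
h_P=\mu(P)+O(\tau^3).
\end{equation}

Two estimates will dispose of the errors. First, $\varrho^{-4-2b}\in L^2$ by (\ref{eq:large}), so dominated convergence gives
\begin{equation}\label{eq:error}
\|\varrho^{-4}\tau^3\|_{L^2(\tau<\tau_0)}=o(|P|^2).
\end{equation}
Second, a function bounded by $Cr^{-6}$ on a set of volume at most $Cr^{2n-2}$ has $L^2$ norm at most
\begin{equation}\label{eq:error2}
Cr^{n-7}=o(|P|^2).
\end{equation}

\medskip
\textbf{STEP 2}. We construct approximate eigenfunctions. For Hermitian $\zeta$, let $\zeta P$ be the derivative of $P(e^{\alpha\zeta}y)$ at $\alpha=0$, and put $g_\alpha=e^{\alpha\zeta/2}$. Pull back the volume form $e^{-\phi}$ of $M_{P\circ g_\alpha^{-1}}$ by $g_\alpha$. This gives a path of potentials on the outer region of $M_P$. Its initial velocity is $u_\zeta=\theta_\zeta+O(\tau)$. Differentiating (\ref{eq:hP}) along this path, we get
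\begin{equation}\label{eq:quasi}
-(\Delta_P+1)u_\zeta=\mathrm{Re}\langle\Na\theta_\zeta,\Na\mu(P)\rangle-\tfrac12\,d\mu_P(\zeta P)+O(\varrho^{-1}\tau^3).
\end{equation}
Let $\tilde u_\zeta=\chi(\tau)u_\zeta$, where $\chi=1$ on $[0,\tau_0/4]$ and $\chi=0$ on $[\tau_0/2,\infty)$. The terms containing derivatives of $\chi$ are covered by (\ref{eq:error2}). Hence
\begin{equation}\label{eq:resid}
\|(\Delta_P+1)\tilde u_\zeta\|_{L^2}\le C|P|^2 .
\end{equation}

The quadratic map $\mu:\cS\to\cH$ is $U(2)$-equivariant. It is invariant under the centre, so it is of Hermitian type. By the Clebsch-Gordan formula, $\cS\otimes\bar\cS$ contains the trivial and the adjoint representation of $SU(2)$ once each. So there are real numbers $\kappa_0,\kappa_1$ with
$$\int\theta_\eta\,\mu(P)=-\kappa_0\langle\eta_0P,P\rangle-\kappa_1\langle\eta_1P,P\rangle,$$
where $\eta_0$ and $\eta_1$ are the scalar and traceless parts of $\eta$. Since $\theta_\zeta,\theta_\eta,\mu(P)$ all have eigenvalue $1$, we have
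$\int\theta_\eta\,\mathrm{Re}\langle\Na\theta_\zeta,\Na\mu\rangle=\frac12\int\theta_\zeta\theta_\eta\mu$.
Thus (\ref{eq:quasi}) and (\ref{eq:error}) give
\begin{equation}\label{eq:matrix}
-\int\tilde u_\eta(\Delta_P+1)\tilde u_\zeta
=\mathrm{Re}\langle(\kappa_0\eta_0+\kappa_1\eta_1)P,\zeta P\rangle+\frac12\int\theta_\zeta\theta_\eta\,\mu(P)+o(|P|^2).
\end{equation}
The left side is symmetric in $\zeta$ and $\eta$. Taking $\zeta=I$, $\eta=\mathrm{diag}(1,-1)$ and $P=sy_0^d$ shows that $\kappa_0=\kappa_1=:\kappa$. Since $|\eta P|\le d|\eta||P|$, (\ref{eq:norms}) yields
\begin{equation}\label{eq:mu}
\|\mu(P)\|_{L^2}\le C_1|\kappa|\,d\,|P|^2 .
\end{equation}

\medskip
\textbf{STEP 3}. We show that $\kappa>0$. For $u=\tilde u_\zeta$, the Bochner formula reads
$$\int|\Na\Na u|^2=\|(\Delta_P+1)u\|_{L^2}^2-\int u(\Delta_P+1)u-\int(h_P)_{i\bar j}u_{\bar i}u_j .$$
On $M_0^\circ$ we have $\Na\Na\theta_\zeta=0$, so integration by parts gives $\int\mu_{i\bar j}(\theta_\zeta)_{\bar i}(\theta_\zeta)_j=\frac12\int\theta_\zeta^2\mu$. Combining this with (\ref{eq:hP})--(\ref{eq:matrix}), we obtain
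$$\int|\Na\Na\tilde u_\zeta|^2=\kappa|\zeta P|^2+o(|P|^2).$$
Hence $\kappa\ge0$. Suppose $\kappa=0$, and fix $P\ne0$. Let $X_s$ be the $(1,0)$-gradient of $u_I$ on the outer region of $M_{sP}$, for real $s$. It depends smoothly on $s$, and $\bar\partial X_s=o(s)$ in $L^2_{loc}$. In the affine chart $y_0=1$, the field $X_0$ is the restriction of $X=-\sum x_j\partial_{x_j}$. So the components of
$$X'=\lim_{s\to0}\frac{X_s-X}{s}$$
are holomorphic functions on $M_0^\circ$ in this chart. By normality they extend across $\Sigma$. Since $X_s$ is tangent to $M_{sP}$, we have $(X_s-X)(F-sP)=d\cdot sP$ there. Hence $X'(F)=d\cdot P$ on $M_0$. This is impossible, because the differential of $F$ vanishes on $\Sigma$ and $P$ does not vanish identically there.

\medskip
\textbf{STEP 4}. We choose $P$ and complete the metric. Let $e_j$ be the unit vector along $y_0^jy_1^{d-j}$, and put $k=\lfloor d/2\rfloor$. As $d\ge6$, the vectors $\zeta e_0,\zeta e_k,\zeta e_d$ are mutually orthogonal. Their lengths are at least $d|\zeta_{11}|$, $\frac d2|\zeta_{01}|$ and $d|\zeta_{00}|$. So we can choose a unit vector $P_0$ with distinct roots, close to $(e_0+e_k+e_d)/\sqrt3$, such that
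\begin{equation}\label{eq:P0}
|\zeta P_0|\ge c_1d\,|\zeta|\qquad\text{for all Hermitian }\zeta .
\end{equation}
Let $P=sP_0$ with $s\downarrow0$. The substitution $x=s^{1/d}\hat x$ identifies $M_P$ with $M=M_{P_0}$.

The function $r^{-2}\Psi$ converges to a positive multiple of $(\|\hat x\|/|y|)^{2a}$, smoothly away from $\hat x=0$. Fix a large $K$, independent of $s$. On $\{|\hat x|\le K|y|\}$ replace $\Psi$ by
$$\Psi_s=r^2\,\widetilde{\max}\Big\{r^{-2}\Psi,\ 1+\frac{|\hat x|^2}{K^2|y|^2}\Big\},$$
where $\widetilde\max$ is a fixed regularized maximum. It selects the first entry near $|\hat x|=K|y|$ and the second near $\Sigma$. Put $\Psi_s=\Psi$ elsewhere. Then $\oo_{B,s}=(m+1)\oo_y+\pbp\Psi_s$ is a smooth K\"ahler metric on $B$ for small $s$.

Take $\tau_0$ so small that the outer region misses the modified set. On $M_P$, add to the potential of $\oo_{B,s}$ the function $\phi_1+\phi_2$, cut off between $\tau=\tau_0/2$ and $\tau=\tau_0$. For small $\tau_0$ this gives a K\"ahler metric $\oo_s\in2\pi c_1(M)$ with $\frac12\oo_{B,s}\le\oo_s\le2\oo_{B,s}$ on $M_P$.

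In the cut-off region the curvature is bounded by $Cr^{-2}$. The complement of the outer region lies in a fixed compact subset of $M\setminus E$. There $\oo_s$ is uniformly equivalent to $\oo_y+r^2\oo_*$ for a fixed metric $\oo_*$, and its derivatives with respect to $\oo_*$ are bounded. So $|R|\le Cr^{-6}$ there. Both regions have volume at most $Cr^{2n-2}$, since $\oo_y^2=0$. On the rest of $M$ we have $R-n=\Delta_Ph_P$. By (\ref{eq:hP})--(\ref{eq:error2}) and (\ref{eq:mu}),
\begin{equation}\label{eq:Cas}
\sqrt{Ca(\oo_s)}=\|\mu(P)\|_{L^2}+o(s^2)\le C_1\kappa\,d\,s^2+o(s^2).
\end{equation}

\medskip
\textbf{STEP 5}. We estimate the first eigenvalue. Fix a small $\delta$ and let $s$ be small. On $\{p<2\delta\}$, the form $(m+1)\oo_y$ has rank at most one and is at most $4\oo_s$. Hence
$$\Delta_{\oo_s}\Psi_s\ge\frac n2-4>1,\qquad |\Na\Psi_s|^2\le C\delta$$
there. Integrating $u^2\Delta\Psi_s$ by parts as in Lemma \ref{lem:linear}, we see that (\ref{eq:hardy}) holds on $(M,\oo_s)$, with $C$ independent of $s$ and $\delta$. Therefore orthonormal eigenfunctions of $\oo_s$ with bounded eigenvalues subconverge to orthonormal eigenfunctions on $M_0^\circ$. By Lemma \ref{lem:linear}, $\liminf_{s\to0}\la_5(\oo_s)>1$.

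Let $\mathcal E_s$ be the span of the eigenfunctions for $\la_1,\dots,\la_4$. All other eigenvalues, including $0$, stay away from $1$. By (\ref{eq:resid}), the component of $\tilde u_\zeta$ orthogonal to $\mathcal E_s$ has norm at most $Cs^2$. It contributes at most $Cs^4$ to (\ref{eq:matrix}). Sending $\theta_\zeta$ to the projection of $\tilde u_\zeta$ thus gives an asymptotically isometric isomorphism $\cH\to\mathcal E_s$. It follows that
\begin{align*}
\la_1(\oo_s)-1&=\min_{\|\theta_\zeta\|_{L^2}=1}\Big(\kappa|\zeta P|^2+\frac12\int\theta_\zeta^2\,\mu(P)\Big)+o(s^2)\\
&\ge\kappa s^2(c_1d^2-C_1d)+o(s^2),
\end{align*}
where we used (\ref{eq:norms}), (\ref{eq:mu}) and (\ref{eq:P0}). Recall that $\kappa>0$ and that $d$ is comparable to $n$. Comparison with (\ref{eq:Cas}), together with Lemma \ref{lem:noKE}, proves the theorem for large solutions of (\ref{eq:pell}).

For an arbitrary large dimension $n'$, choose a solution with $n'/8\le n\le n'-2$. Take the product of $(M,\oo_s)$ with the K\"ahler-Einstein Fermat cubic $N$ of dimension $n'-n$. Since $\la_1(N)>1$, this changes neither $Ca$ nor, for small $s$, $\la_1$. The product has no non-zero holomorphic vector fields, and the divisor $E\times N$ has $A=S$. So it has no K\"ahler-Einstein metric. \qed

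\section{Proof of Theorem \ref{main3}}

Suppose first that $(\oo,\xi)$ is a soliton. The identity component $G$ of the centralizer of $\xi$ is reductive \cite{TZ1}. The modified Futaki invariant vanishes, and $Ca_\xi(\oo)=0$. By Futaki's weighted Bochner formula \cite{Fut}, the non-zero eigenvalues of $-\Delta_\xi$ on invariant functions are at least $1$, and the eigenfunctions for $1$ are the $\theta_\zeta$ with $\zeta\in\fg$. Hence $\la_G(\oo)>1$.

Conversely, assume (\ref{eq:main3}) and that the modified Futaki invariant vanishes on $\fg$. Choose $\ee>Ca_\xi(\oo)$ with $\la_G(\oo)>1+\Phi(\ee)$, and put $c=6+\frac12\log^+(1/\ee)$. Suppose that there is no soliton with vector field $\xi$. We will twist a destabilizing degeneration until its truncated function is orthogonal to all $\theta_\zeta$.

\medskip
\textbf{STEP 1}. By Theorem \ref{theo:DS}, there is a $G$-equivariant special degeneration with $\EE\ell\ge0$ which is not induced by the centre of $G$. By (\ref{eq:tr2}) and the assumption on the Futaki invariant, $\EE\ell_\eta=0$ for all $\eta\in\fz$.

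No non-trivial combination of $\ell$ and the $\ell_\eta$ is constant. Otherwise a one-parameter subgroup of the product of $\CC^*$ and the centre of $G$ would act trivially on the central fibre. It cannot lie in $G$, whose weights on the central fibre are those on $M$. So some twist of the degeneration would be trivial, contrary to our choice.

\medskip
\textbf{STEP 2}. Put $y_\eta=\EE\ell-\ell-\ell_\eta$. It has mean zero, and its standard deviation $\varsigma(\eta)$ is positive. For $\beta\ge0$ consider the function
$$\eta\mapsto\EE\,(y_\eta+\beta)_+^2\qquad\text{on }\fz .$$
It is proper, because each non-zero $\ell_\eta$ takes both signs. It is strictly convex, because $y_\eta+\beta>0$ on a non-empty open set. So it has a unique minimizer $\eta(\beta)$, which is continuous in $\beta$. For large $\beta$, the minimizer of $\varsigma$ is a critical point of this function, hence equals $\eta(\beta)$. Thus $\beta/\varsigma(\eta(\beta))$ takes every positive value. Fix $\beta$ and $\eta=\eta(\beta)$ with $\beta=c\,\varsigma(\eta)$. By minimality,
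\begin{equation}\label{eq:orth}
\EE\big((y_\eta+\beta)_+\,\ell_\zeta\big)=0,\qquad\forall\,\zeta\in\fz .
\end{equation}

\medskip
\textbf{STEP 3}. Choose rational $\eta_j\to\eta$. Let $f_j$ and $A_j$ belong to the twist by $\eta_j$, scaled so that $f_j-A_j$ is distributed as $\ell+\ell_{\eta_j}$. Put $w_j=(\EE\ell+\beta+A_j-f_j)_+$, which is distributed as $(y_{\eta_j}+\beta)_+$. Since $\EE\ell\ge0$ and $\int\cR\,d\nu=0$, Proposition \ref{prop:key} gives
\begin{equation}\label{eq:wj}
\int_M|\Na w_j|^2\,d\nu\le\EE\big((y_{\eta_j}+\beta)_+\,y_{\eta_j}\big)+\frac12\sqrt\ee\,\Var_\nu(w_j^2)^{1/2}.
\end{equation}

Every $\zeta\in\fg$ commutes with $\xi$ and preserves the filtration of $H_k$. So in (\ref{eq:tr2}), the sum of $\langle L_\zeta\sigma_i,\sigma_i\rangle$ over the indices with given $(a_i,b_i)$ is the trace of $\zeta$ on a representation of $\fg$. Consequently $\int w_j\theta_\zeta\,d\nu$ vanishes for $\zeta\in[\fg,\fg]$, and equals $\EE((y_{\eta_j}+\beta)_+\ell_\zeta)$ for $\zeta\in\fz$.

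By (\ref{eq:wj}), a subsequence of $w_j$ converges weakly in $W^{1,2}$ and strongly in $L^2$ to an invariant function $w$. By (\ref{eq:orth}), $\int w\theta_\zeta\,d\nu=0$ for all $\zeta\in\fg$. The function $w/\varsigma(\eta)$ is distributed as $W=(Y+c)_+$, where $Y=y_\eta/\varsigma(\eta)$ is log-concave with mean $0$ and variance $1$. Passing to the limit in (\ref{eq:wj}) and using Lemma \ref{lem:trunc}(1), we get
$$\la_G(\oo)\,\Var(W)\le\EE(WY)+(c+4)\sqrt\ee .$$
Lemma \ref{lem:trunc}(2) now gives $\la_G(\oo)\le1+\Phi(\ee)$, a contradiction. Hence the soliton exists, and the statements on the flow follow from Theorem \ref{theo:known}. \qed

\end{document}
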